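\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\title{Models dominated by non-trivial regular types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ind}[3]{#1\mathrel{\downarrow_{#2}}#3}
\newcommand{\dom}[3]{#1\mathrel{\lhd_{#2}}#3}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\na}{\subseteq_{\rm na}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\stp}{{\rm stp}}
\newcommand{\acl}{{\rm acl}}
\newcommand{\dcl}{{\rm dcl}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\Cb}{{\rm Cb}}
\newcommand{\bp}{\noindent{\bf Proof.}\quad}
\newcommand{\ep}{\hfill$\Box$\medskip}
\renewcommand{\phi}{\varphi}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}

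\begin{document}
\maketitle

\begin{abstract}
Bouscaren, Hart, Hrushovski and Laskowski proved that, in a classifiable theory, a model $N$ dominated over a model $M$ by a realization $b$ of a non-locally modular regular type is constructible and minimal over $Mb$. We remove NDOP: in any countable superstable theory with NOTOP, such an $N$ is atomic over $Mb$, and it is constructible and minimal when the type has depth zero. We then treat non-trivial locally modular types. In a classifiable theory of finite rank, $N$ is then constructible and minimal over $M$ together with countably many generics of $M$-definable abelian groups. An example shows that this is false in infinite rank. In all ranks, failures of isolation come from principal homogeneous spaces of type-definable abelian groups.
\end{abstract}

\section{Introduction}

The uncountable spectrum of a classifiable theory, computed in \cite{HHL}, depends on how much freedom there is in building a model $N$ that is dominated over a model $M$ by a realization $b$ of a regular type. When the type has depth zero, $(M,b,N)$ is called a {\em leaf}. Bouscaren, Hart, Hrushovski and Laskowski \cite[Theorem 5.20]{BHHL} showed that there is no freedom if $T$ is classifiable and $\tp(b/M)$ is not locally modular: $N$ is constructible and minimal over $Mb$. They left the non-trivial locally modular types for later work. This paper goes beyond both hypotheses.
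\begin{itemize}
\item For non-locally modular types, NDOP is not needed for isolation, and $\tp(b/M)$ need not be regular.
\item For non-trivial locally modular types, we determine what must be added to $M$ to recover the leaf in finite rank, and we show that this description does not extend to all classifiable theories.
\end{itemize}
The first result contains the theorem of \cite{BHHL}, since a classifiable theory has NOTOP and its non-trivial regular types have depth zero.

\medskip\noindent{\bf Theorem~\ref{mainA}}
{\em Suppose $T$ has NOTOP, $M$ is any model, and $b$ is a finite tuple such that $\tp(b/M)$ is orthogonal to every locally modular regular type. Then there is a constructible model over $Mb$, and every model $N\supseteq Mb$ dominated by $b$ over $M$ is atomic over $Mb$. If the regular types non-orthogonal to $\tp(b/M)$ have depth zero, then every such $N$ is constructible and minimal over $Mb$.}

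\medskip
The second is the finite rank case of Theorem~\ref{mainB}, which describes the $p$-analysable part of $N$ in any theory with NOTOP.

\medskip\noindent{\bf Corollary~\ref{finiterank}}
{\em Suppose $T$ is classifiable and every type has finite $U$-rank. Let $M$ be any model and let $(M,b,N)$ be a leaf with $\tp(b/M)$ non-trivial and locally modular. Then there are $M$-definable abelian groups $G_n$ and elements $g_n\in G_n(N)$, each generic over $M$, such that $N$ is constructible and minimal over $M\cup\{g_n:n\in\omega\}$.}

\medskip
One would like to drop the rank hypothesis, but Theorem~\ref{counter} gives a classifiable theory with a non-trivial leaf that is not atomic over $Mb$ together with any set of generics of $M$-definable groups in $N$. What survives in all ranks is Theorem~\ref{torsors}, in which principal homogeneous spaces replace groups. It implies that if every definable abelian group of a classifiable theory is connected-by-finite, then all leaves, trivial or not, are constructible and minimal. We do not classify the locally modular leaves of infinite rank up to isomorphism.

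We work in a large saturated model $\C$ of $T=T^{eq}$, and $M,N,P$ denote small elementary submodels. We write $\ind ACB$ for independence. We write $\dom ACB$, and say that $A$ is {\em dominated} by $B$ over $C$, if $\ind DCB$ implies $\ind DC{AB}$ for every $D$. An {\em independent copy} of $A$ over $C$ is a realization of the non-forking extension of $\stp(A/C)$ to $CA$. Trivial types count as locally modular.

Section~\ref{background} discusses earlier work and the hypotheses. Section~\ref{triples} gives criteria for isolation. Sections~\ref{nonmod} and~\ref{groups} prove the two main theorems, and Section~\ref{infinite} deals with infinite rank. The standard results we use, and the required facts about $p$-closure, are in the Appendix.

\medskip
\centerline{\bf Throughout, $T$ is complete, countable and superstable.}

\section{Earlier work and the hypotheses}\label{background}

\begin{Definition}{\em
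An {\em independent triple} is $\bar A=(A_0,A_1,A_2)$ with $A_0\subseteq A_1\cap A_2$ and $\ind{A_1}{A_0}{A_2}$. An independent triple $\bar B$ {\em extends} $\bar A$ if $A_i\subseteq B_i$ for each $i$ and $\ind{B_0}{A_0}{A_1A_2}$. A set $E$ is {\em $V$-dominated} by $\bar A$ if $\ind E{A_1A_2}{B_1B_2}$ for every extension $\bar B$. The theory has {\em PMOP} if there is a constructible model over $M_1M_2$ for every independent triple $\bar M$ of models.}
\end{Definition}

A countable superstable theory is {\em classifiable} if it has NDOP and NOTOP, or equivalently NDOP and PMOP \cite{Sh}. Laskowski and Ulrich determined the content of NOTOP in the absence of NDOP, and we use NOTOP only through their theorem. Part (1) below is Theorem~1.2 and Lemma~2.6 of \cite{LU}. Part (2) is from \cite{Hart}; see \cite[Fact 2.4]{LU}.

\begin{Fact}\label{LU}
\begin{enumerate}
\item If $T$ has NOTOP, then $T$ has PMOP, and $\tp(c/A_1A_2)$ is isolated whenever the finite tuple $c$ is $V$-dominated by $\bar A$.
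\item If $\bar M$ is an independent triple of models and $\tp(c/M_1M_2)$ is isolated, then $c$ is $V$-dominated by $\bar M$.
\end{enumerate}
\end{Fact}

Several of our tools come from earlier work. Hrushovski and Shelah \cite{HS} minimized a rank to obtain $V$-domination, in proving that non-locally modular regular types of classifiable theories are strongly regular. Section~\ref{nonmod} follows the plan of \cite[Section 5]{BHHL}: make a pair of parallel lines definable, place the given element in a prime model over four independent points, and count types. What we add is a way to do this without minimality of dominated models or definability of $p$-weight, both of which are obtained there from depth zero. Proposition~\ref{orthisol} is close to the ${\bf P_e}$-NDOP of \cite{LU}, and Lemma~\ref{complement} is a decomposition argument of the kind found in \cite{SB,HHL2}.

The expectation that groups govern the locally modular case is due to the authors of \cite{BHHL}. Their Example~2.4 is an inverse system of groups, offered as a guide to a future theorem. We also recall announcements by them of a description in terms of such systems, but know of no written statement or proof. Section~\ref{groups} adapts arguments of Hrushovski and Pillay \cite{HP} and of Wagner \cite{Wa}. The use of binding groups to isolate types appears in \cite[Section 4]{BHHL}.

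Two examples explain the form of Theorem~\ref{mainA}.

\begin{Example}{\em
Let $K$ be an algebraically closed field and let $Y\to K$ be a map with infinite fibres and no further structure. This theory has NOTOP. A model dominated by a generic $b\in K$ can have an arbitrarily large fibre over $b$. So in positive depth, ``atomic'' cannot be improved to ``constructible'' or ``minimal''.}
\end{Example}

\begin{Example}{\em
NOTOP cannot be weakened to PMOP. Add to the previous example disjoint predicates $P_m\subseteq Y$ for $m\in\omega$, each infinite in every fibre. Add a map $Z\to Y$ with infinite fibres and predicates $Q_n\subseteq Z$. In the fibre over $y\in P_m$, the $Q_n$ with $n<m$ are independent, with infinite Boolean combinations, and the others are empty. The theory is superstable. It has PMOP, since over new field elements one need only add points of the $P_m$ and their fibres. Let $b\in Y$ lie in no $P_m$ and have image transcendental over $M$. Then $\tp(b/M)$ is regular and non-orthogonal to the generic of $K$. All the $Q_n$ are independent in the fibre over $b$, so there is no atomic model over $Mb$.}
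\end{Example}

\section{Domination and independent triples}\label{triples}

\subsection{Domination between models}

This subsection does not use NOTOP. For a regular type $r$, let $\alpha(r)$ be the least $R^\infty$-rank of a stationary type non-orthogonal to $r$.

\begin{Lemma}\label{orth}
If $M\preceq P$ and $\dom AMP$, then $\tp(A/P)\perp M$.
\end{Lemma}

\bp Choose an $\aleph_1$-saturated $M^*\supseteq M$ with $\ind{M^*}M{PA}$, and let $P^*$ be $\ell$-constructible over $M^*P$. By Fact~\ref{basic}(3), applied over $P$, we have $\ind AP{P^*}$, and $P^*$ is $\ell$-atomic over $M^*PA$. Thus $P^*A\lhd_{M^*}PA\lhd_{M^*}P$. It suffices to treat $(M^*,P^*)$, so assume that $M$ is $\aleph_1$-saturated.

Let $N$ be $\ell$-constructible over $PA$, so $\dom NMP$. Suppose $\tp(N/P)\not\perp M$. By Lemma~\ref{least}(1) it is non-orthogonal to a regular $r\in S(M)$ containing a formula $\phi$ of rank $\alpha(r)$. Lemma~\ref{least}(2) gives $y\in N$ with $\tp(y/P)\not\perp r$ and $y=h(\bar c,d)$, where $h$ is a definable function, $\bar c$ is from $\phi(\C)$, and $\ind dPy$. By finite satisfiability we may take $d\in P$, after changing $\bar c$, and then we may take $\bar c$ from $\phi(N)$. Each $c_i$ either lies in $M$ or forks with $P$ over $M$, so $R^\infty(c_i/P)<\alpha(r)$. Hence $\tp(\bar c/P)\perp r$, contradicting the choice of $y$.
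\ep

As in \cite{BHHL}, a type is {\em depth-zero like} if all regular types non-orthogonal to it have depth zero.

\begin{Lemma}\label{minimal}
Suppose $\tp(b/M)$ is depth-zero like and $Mb\subseteq N\lhd_Mb$. Then no non-algebraic type over $N$ is orthogonal to $M$, and $N$ is minimal over $Mb$.
\end{Lemma}

\bp When $M$ is an a-model, the first assertion is \cite[Proposition 5.14(1)]{BHHL}, which assumes only superstability. In general, take an a-model $M^*\supseteq M$ with $\ind{M^*}MN$, and an $\ell$-constructible model over $M^*N$. The latter is dominated by $b$ over $M^*$. So every non-algebraic type over $N$ is non-orthogonal to $M^*$, hence to $M$ by Fact~\ref{basic}(5). If $Mb\subseteq P\preceq N$, then $\tp(N/P)\perp M$ by Lemma~\ref{orth}, so $P=N$.
\ep

\begin{Lemma}\label{complement}
Suppose $M\na N$ and $X\subseteq N$. Let $P$ be a maximal subset of $N$ such that $M\subseteq P$ and $\ind PMX$. Then $P$ is a model and $\dom NPX$.
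\end{Lemma}

\bp By Fact~\ref{nafacts}(2) and maximality, $P$ is a model and $P\na N$. Let $W\subseteq N$ be maximal with $PX\subseteq W\lhd_PX$. For the same reason $W$ is a model. If $W\ne N$, choose $y\in N$ with $\tp(y/W)$ regular. If this type is orthogonal to $P$, then $\dom{Wy}PX$, contradicting the maximality of $W$. Otherwise Fact~\ref{nafacts}(3) gives $y'\in N\setminus W$ with $\ind{y'}PW$. Then $\ind{Py'}MX$, contradicting the maximality of $P$.
\ep

\subsection{Two criteria for isolation}

\begin{Lemma}\label{Vext}
If $E$ is $V$-dominated by $\bar A$, and $q=\stp(Y/EA_1A_2)$ is orthogonal to both $A_1$ and $A_2$, then $EY$ is $V$-dominated by $\bar A$.
\end{Lemma}

\bp Let $\bar B$ extend $\bar A$ and put $F=EA_1A_2$. Since $\ind E{A_1A_2}{B_1B_2}$, we have
$$\ind{B_1}{A_1}F,\qquad \ind{B_0}{A_2}F,\qquad \ind{B_2}{B_0A_2}{B_1F}.$$
The first gives $\ind YF{B_1}$. The second gives $q\perp B_0A_2$ by Fact~\ref{basic}(5), and then the third gives $\ind Y{FB_1}{B_2}$.
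\ep

\begin{Proposition}\label{twosided}
Suppose $T$ has NOTOP and $(M,N_1,N_2)$ is an independent triple of models. If $\dom A{N_1}{N_2}$ and $\dom A{N_2}{N_1}$, then $A$ is atomic over $N_1N_2$.
\end{Proposition}

\bp Let $N$ be $\ell$-constructible over $AN_1N_2$. It satisfies the same hypotheses as $A$. Let $P\preceq N$ be constructible over $N_1N_2$. By Lemma~\ref{orth}, $\tp(N/P)$ is orthogonal to $N_1$ and to $N_2$. Now apply Lemma~\ref{Vext} and Fact~\ref{LU}.
\ep

\begin{Definition}{\em
A {\em splitting} of a finite tuple $x$ over $M$ is an independent triple $\bar B$ such that $M\subseteq B_0$, $\ind xM{B_1}$ and $\ind xM{B_2}$.}
\end{Definition}

\begin{Lemma}\label{split}
If $\tp(x/M)$ is orthogonal to all trivial regular types, then $x$ is $V$-dominated by one of its splittings over $M$.
\end{Lemma}

\bp We may assume that $M$ is $\aleph_1$-saturated. Then $x$ is dominated over $M$ by an independent tuple $\bar c=(c_1,\dots,c_n)$ of realizations of non-trivial regular types $p_i\in S(M)$. Choose realizations $c_i^1,c_i^2$ of $p_i$ such that $c_i,c_i^1,c_i^2$ are dependent but pairwise independent over $M$, and such that these $n$ triples are independent over $M$.

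Let $\bar B$ be any extension of $(M,M\bar c^1,M\bar c^2)$. Then $\bar c^2$ realizes $(p_1\otimes\dots\otimes p_n)|B_1$. By regularity, this remains true as we replace the $c_i^2$ by the $c_i$ one at a time. Thus $\ind{\bar c}M{B_1}$, so $\ind xM{B_1}$, and similarly for $B_2$. So every extension is a splitting. Choose one that minimizes $U(x/B_1B_2)$.
\ep

\begin{Proposition}\label{orthisol}
Suppose $T$ has NOTOP, $\tp(x/M)$ is orthogonal to all trivial regular types, and $\stp(y/Mx)\perp M$. Then $\tp(y/Mx)$ is isolated.
\end{Proposition}

\bp Take $\bar B$ from Lemma~\ref{split} with $\ind y{Mx}{B_1B_2}$. By Fact~\ref{basic}(5), $\stp(y/Mx)$ is orthogonal to $B_1$ and to $B_2$. So $xy$ is $V$-dominated by $\bar B$, and $\tp(xy/B_1B_2)$ is isolated. Hence $\tp(y/B_1B_2x)$ is isolated, and the Open Mapping Theorem applies.
\ep

\subsection{From isolation to constructibility}

Following \cite[Section 6]{BHHL}, but working only over models, we say that a stationary type $q$ has {\em DI} if $\tp(y/Mb)$ is isolated whenever $q$ is based on $M$, $b$ realizes $q|M$, and $y$ is a finite tuple with $\dom yMb$. The next lemma is a version of \cite[Proposition 6.3]{BHHL}.

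\begin{Lemma}\label{DI}
\begin{enumerate}
\item To verify DI, it suffices to consider countable $M\na\C$. It also suffices to consider $\aleph_1$-saturated $M$.
\item Suppose $T$ has PMOP and $\tp(b/M)$ has DI. Then there is a constructible model over $Mb$. If $\tp(b/M)$ is also depth-zero like, then every $N$ with $Mb\subseteq N\lhd_Mb$ is constructible and minimal over $Mb$.
\end{enumerate}
\end{Lemma}

\bp (1) Given $\dom yMb$, choose a countable $M_0\preceq M$ with $\ind{yb}{M_0}M$. Choose $M_1\supseteq M_0$ of the required kind with $\ind{yb}{M_0}{M_1}$. By Fact~\ref{basic}, $\dom y{M_1}b$, and isolation passes from $\tp(y/M_1b)$ to $\tp(y/M_0b)$ and then to $\tp(y/Mb)$.

(2) Choose a countable $M_0\preceq M$ with $\ind b{M_0}M$, and a countable $N_0$ that is $\ell$-constructible over $M_0b$. By DI it is atomic, hence constructible, over $M_0b$. Its construction is also a construction over $Mb$, and $\ind{N_0}{M_0}M$. So a constructible model over $N_0M$ is constructible over $Mb$. This model embeds over $Mb$ into any $N\supseteq Mb$, and the last assertion follows from Lemma~\ref{minimal}.
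\ep

\section{Non-locally modular types without NDOP}\label{nonmod}

In this section $T$ has NOTOP.

\subsection{Counting types}

We begin with a variant of Lemmas~5.6 and~5.8 of \cite{BHHL}, in which one of the four points is an arbitrary element of weight one.

\begin{Lemma}\label{witness}
Let $p\in S(M)$ be regular and not locally modular, and let $\phi\in p$. Suppose $q=\tp(x/M)$ has weight one, $q\not\perp p$, and $(c,d)$ realizes $p^{(2)}|Mx$. Then there is a consistent formula over $Mxcd$, implying $\phi$, all of whose solutions $a$ satisfy:
\begin{enumerate}
\item $d$ forks with $xac$ over $M$;
\item if $e$ realizes $p|Mxacd$ and $\tp(ef/Mxa)=\tp(cd/Mxa)$, then $x$ forks with $cdef$ over $M$.
\end{enumerate}
\end{Lemma}

\bp Take an a-model $M^*\supseteq M$ with $\ind{M^*}M{xcd}$. We first work over $M^*$, and write $\cl$ for $p$-closure over $M^*$. Choose $b$ realizing $p|M^*$ and forking with $x$. Both have weight one, so a set is independent from $x$ if and only if it is independent from $b$. In particular $b,c,d$ are independent. Since $p$ is not locally modular, there is $a$ realizing $p|M^*$ such that $a,b,c,d$ are dependent, any three of them are independent, and $\cl(ab)\cap\cl(cd)=\cl(\emptyset)$ \cite[Proposition 5.2]{BHHL}.

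\medskip\noindent{\bf Claim.} If $e$ realizes $p|M^*xacd$, $f$ realizes $p$, and $x$ forks with $aef$ over $M^*$, then $x$ forks with $cdef$ over $M^*$.

\medskip
As $b\in\cl(x)$, the element $e$ is independent from $abcd$. Also $b\in\cl(aef)$. So $a,e,f$ are independent realizations of $p|M^*$, and $f\in\cl(abe)$. Suppose $f\in\cl(cde)$. Then $ef$ has $p$-weight one over each of $\cl(ab)$, $\cl(cd)$ and $\cl(abcd)$. Its types over these closed sets are $p$-semiregular, so $\Cb(ef/\cl(abcd))\subseteq\cl(ab)\cap\cl(cd)=\cl(\emptyset)$. This contradicts $w_p(ef)=2$. Hence $w_p(cdef)=4=w_p(abcdef)$, so $b\in\cl(cdef)$. This proves the Claim.

\medskip
Call a formula $\eta(z,\bar w)$ over $M$ {\em $r$-small in $z$}, where $r\in S(M)$, if no instance of it belongs to the global non-forking extension of $r$. By definability of $r$, a realization of $r$ forks with a tuple over $M$ exactly when they satisfy such a formula. These formulas are closed under disjunction.

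Over $M^*$, $d$ forks with $xac$ and $x$ forks with $acd$. So there are $m\in M^*$ and a true formula $\delta(x,a,c,d,m)$ that is $p$-small in $d$ and $q$-small in $x$. By the Claim and compactness, after enlarging $m$, there are $\psi\in p$ and a formula $\gamma$, $q$-small in $x$, such that
$$\phi(a)\wedge\delta(x,a,c,d,m)\wedge d_pe\,\forall f\,\bigl[\psi(f)\wedge\delta(x,a,e,f,m)\to\gamma(x,c,d,e,f,m)\bigr]$$
holds. Since $\ind mM{xcd}$, we can replace $m$ by a tuple from $M$ so that this formula, in the variable $a$, remains consistent. The resulting formula is as required.
\ep

\begin{Proposition}\label{countone}
Let $p$ be regular and not locally modular, and let $M$ be countable. Then only countably many types of weight one over $M$ are non-orthogonal to $p$.
\end{Proposition}

\bp We may enlarge $M$ and change $p$ within its class. So assume that $M\na\C$ and that $p\in S(M)$ contains a formula $\phi$ of rank $\alpha(p)$. Fix $(c,d)$ realizing $p^{(2)}$ and a countable $N_1$ with $Mcd\subseteq N_1\lhd_Mcd$. We show that every type $q$ in question has a realization whose type over $N_1N_2$ is isolated, where $N_2$ is an independent copy of $N_1$ over $M$. This suffices, since $\tp(N_1N_2/M)$ does not depend on $q$ and there are only countably many formulas over $N_1N_2$.

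Let $x$ realize $q|N_1$ and let $N$ be $\ell$-constructible over $N_1x$. Choose $a\in N$ satisfying the formula of Lemma~\ref{witness}. Then $\ind{xa}Mc$. Indeed, otherwise $a$ forks with $c$ over $Mx$, so $R^\infty(a/Mxc)<\alpha(p)$. Then $d$ realizes $p|Mxca$, contrary to Lemma~\ref{witness}(1).

Let $P\subseteq N$ be maximal with $Mxa\subseteq P$ and $\ind PMc$. By Lemma~\ref{complement}, $P$ is a model and $\dom NPc$. Let $(N',N_2,e,f)$ be an independent copy of $(N,N_1,c,d)$ over $P$. Then $e$ realizes $p|N$, so $x$ forks with $cdef$ over $M$ by Lemma~\ref{witness}(2). As $\ind xM{N_1e}$, it follows that $x$ forks with $f$ over $N_1e$. Forking extensions of $p$ are orthogonal to $q$, so $f$ realizes $p|N_1e$. Thus $\ind{ef}M{N_1}$, and hence $\ind{N_2}M{N_1}$.

We claim that $\dom{NN'}{N_1}{N_2}$. Suppose $\ind D{N_1}{N_2}$. Then $\ind D{N_1e}f$. Since $x$ has weight one over $N_1e$ and forks with $f$, we get $\ind D{N_1e}x$. So $D,e,x$ are independent over $N_1$. As $\dom N{N_1}x$, also $D,e,N$ are independent over $N_1$. In particular $\ind eP{DN}$, and $\dom{N'}Pe$ gives $\ind{N'}P{DN}$. Therefore $\ind D{N_1}{NN'}$, as claimed.

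Some automorphism over $P$ exchanges $N$ and $N'$, together with $N_1$ and $N_2$. So $\dom{NN'}{N_2}{N_1}$ as well. By Proposition~\ref{twosided}, $\tp(x/N_1N_2)$ is isolated.
\ep

\begin{Proposition}\label{count}
Let $p_1,\dots,p_k$ be regular and not locally modular, and let $M$ be countable. Let $\mathcal Q$ be the set of $q\in S(M)$ such that every regular type non-orthogonal to $q$ is non-orthogonal to some $p_i$. Then $\mathcal Q$ is countable.
\end{Proposition}

\bp Assume $M\na\C$ and induct on the weight $n$. Weight zero is trivial, and weight one is Proposition~\ref{countone}. Let $\tp(x/M)\in\mathcal Q$ have weight $n\ge2$. Choose $N$ with $Mx\subseteq N\lhd_Mx$, and $c\in N$ with $\tp(c/M)$ regular. Let $N_2\subseteq N$ be maximal with $M\subseteq N_2$ and $\ind{N_2}Mc$. Let $N_1\subseteq N$ be maximal with $Mc\subseteq N_1$ and $\ind{N_1}M{N_2}$. By Lemma~\ref{complement} these are models, $\dom N{N_2}c$ and $\dom N{N_1}{N_2}$. As $n\ge2$, we have $N_2\ne M$.

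By Proposition~\ref{twosided}, $\tp(x/My_1y_2)$ is isolated for some $y_i\in N_i\setminus M$. The $y_i$ are independent over $M$ and jointly dominated by $x$. So their types lie in $\mathcal Q$ and have weight less than $n$. These two types and one formula determine $\tp(x/M)$.
\ep

\subsection{The first main theorem}

\begin{Theorem}\label{mainA}
Suppose $T$ has NOTOP, $M$ is any model, and $b$ is a finite tuple such that $\tp(b/M)$ is orthogonal to every locally modular regular type. Then there is a constructible model over $Mb$, and every model $N\supseteq Mb$ dominated by $b$ over $M$ is atomic over $Mb$. If $\tp(b/M)$ is depth-zero like, then every such $N$ is constructible and minimal over $Mb$.
\end{Theorem}

\bp By Lemma~\ref{DI} it suffices to prove atomicity when $M\na\C$ is countable. By Fact~\ref{nafacts}(4), every consistent formula over $Mb$ is implied by a consistent formula $\theta$ over $Mb$ all of whose solutions $y$ satisfy $\dom yMb$. Apply Proposition~\ref{count} to the types $\tp(yb/M)$. It shows that $\theta$ has only countably many completions over $Mb$, so one of them is isolated. Hence there is a constructible model $P$ over $Mb$.

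Now suppose $Mb\subseteq N\lhd_Mb$. We may assume $P\preceq N$. Given $y\in N$, choose a finite $x\subseteq P$ containing $b$ with $\ind y{Mx}P$. By Lemma~\ref{orth}, $\stp(y/Mx)\perp M$. As $\dom xMb$, the type $\tp(x/M)$ is orthogonal to all trivial regular types. So $\tp(y/Mx)$ is isolated by Proposition~\ref{orthisol}. Since $\tp(x/Mb)$ is isolated, so is $\tp(y/Mb)$.
\ep

\section{Constructible models over generics of abelian groups}\label{groups}

In this section $p\in S(M)$ is regular and locally modular, and all base sets contain $M$. We write $\cl(A)$ for the set of elements whose strong type over $A$ is hereditarily orthogonal to $p$.

\begin{Definition}\label{defan}{\em
\begin{itemize}
\item A set $X$ is {\em pure} over $A$ if $\ind XA{\cl(A)}$.
\item A finite tuple $a$ is {\em ($p$-)analysable} over $A$ if there are $B\supseteq A$ with $\ind aAB$, and $a_1,\dots,a_n$, such that $a\in\acl(Ba_1\dots a_n)$ and each $\stp(a_i/Ba_{<i})$ is $p$-simple.
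\item A set, or an $A$-definable set, is analysable over $A$ if all its elements are.
\end{itemize}}
\end{Definition}

Analysability is preserved by forming tuples, by algebraic closure, by extending the base, and by non-forking restriction. Every type of finite $U$-rank is analysable. To see this, note that types of $U$-rank one are $p$-simple and that a non-algebraic type of finite rank is non-orthogonal to one of them. So Lemma~\ref{least}(2) gives a $p$-simple element of $\acl(Aa)\setminus\acl(A)$, and we can induct on the rank.

Two properties, proved in the Appendix (Lemma~\ref{pure} and Proposition~\ref{based}), will be used repeatedly.
\begin{itemize}
\item[(P)] If $X$ is pure over $A$ and $\ind XAB$, then $\ind XA{\cl(AB)}$.
\item[(M)] If $A\subseteq X\cap Y$ and $X$ is analysable over $A$, put
$$I(X,Y)=\acl(XY)\cap\cl(X)\cap\cl(Y).$$
Then $X$ and $Y$ are independent over $I(X,Y)$, and $XY$ is pure over $I(X,Y)$.
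\end{itemize}

\subsection{Pure types in groups}

\begin{Lemma}\label{coset}
Let $A=\acl(A)$, and let $G$ be a group that is type-definable and analysable over $A$. If $a\in G$ is pure over $A$, then the left stabilizer $S$ of $\tp(a/A)$ is connected and abelian, the coset $Sa$ is defined over $A$, and $\tp(a/A)$ is its generic type.
\end{Lemma}

\bp Let $g$ be generic in $G$ over $Aa$. The canonical base of $\stp(ga/Ag)$ is interdefinable over $A$ with a code for $gS$. By (P), $ga$ is pure over $Ag$, so this code lies in $\cl(A,ga)$ by Proposition~\ref{based}. Hence so does a code for $Sa=(gS)^{-1}ga$. Since $\ind aA{ga}$, (P) shows that $a$ is independent over $A$ from the code for $Sa$. So this code lies in $A$. Thus $\tp(a/A)$ is an $S$-invariant type of $Sa$. It is therefore the generic type of $Sa$, and $S$ is connected.

A generic $s$ of $S$ is a quotient of two independent realizations of $\tp(a/A)$, so it is pure over $A$. By the first paragraph, $\tp(s,s^{-1}/A)$ is the generic type of a coset in $S\times S$. So independent generics $s_1,s_2,s_3$ satisfy $(s_1s_2^{-1}s_3)^{-1}=s_1^{-1}s_2s_3^{-1}$. This says that the independent generics $s_1^{-1}s_2$ and $s_3^{-1}s_2$ commute. Hence $S$ is abelian.
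\ep

\subsection{Minimal splittings}

In this subsection $x$ is a finite tuple that is pure and analysable over $M$. A splitting $\bar B$ of $x$ over $M$ is {\em analysable} if $B_1B_2$ is analysable over $B_0$. It is {\em minimal} if $U(x/B_1B_2)$ is least among all splittings of $x$ over $M$.

\begin{Lemma}\label{amalgam}
If $\bar B$ and $\bar B'$ are analysable splittings of $x$ and $\ind{B_1B_2}{Mx}{B_1'B_2'}$, then there is a splitting $\bar C$ of $x$ with $B_iB_i'\subseteq C_i$ for each $i$.
\end{Lemma}

\bp For $i=1,2$ we have $\ind{B_i'}M{B_ix}$, so $\ind xM{B_iB_i'}$. Put $C_0=I(B_1B_1',B_2B_2')$ and $C_i=B_iB_i'C_0$. Then $\ind{C_1}{C_0}{C_2}$ by (M), and $\ind xM{C_i}$ by (P).
\ep

\begin{Lemma}\label{core}
There is an analysable minimal splitting of $x$. For any such $\bar B$, we have $\Cb(\stp(x/B_1B_2))\subseteq\acl(Mx)$.
\end{Lemma}

\bp Take a minimal splitting $\bar B$ and let $b_1=\Cb(\stp(xB_2/B_1))$. Replacing $B_1$ by $B_0b_1$ does not change $U(x/B_1B_2)$. Now $b_1$ is definable from a Morley sequence $(x^jB_2^j:j\in\omega)$ in $\stp(xB_2/B_1)$, and $\bigcup_jB_2^j$ is independent from $B_1$ over $B_0$. So $b_1$ is analysable over $B_0$. Do the same on the other side.

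For the second assertion, let $\bar B'$ be an independent copy of $\bar B$ over $Mx$, and take $\bar C$ from Lemma~\ref{amalgam}. By minimality, $\tp(x/C_1C_2)$ forks over neither $B_1B_2$ nor $B_1'B_2'$. So the canonical base lies in $\acl(B_1B_2)\cap\acl(B_1'B_2')\subseteq\acl(Mx)$.
\ep

\subsection{Finding the group}

\begin{Proposition}\label{findgroup}
Let $e$ be pure and analysable over $M$, and suppose $e\in\acl(B_1B_2)$ for an analysable splitting $\bar B$ of $e$. Then for every $\theta\in\tp(e/M)$ there is an $M$-definable abelian group $G\subseteq\dcl(M\cup\theta(\C))$ such that every model $N\supseteq Me$ contains some $g\in G$ with $e\in\acl(Mg)$.
\end{Proposition}

\bp {\bf Step 1: a triangle.} Call $(B_0;B_1,B_2,B_3)$ a {\em triad} if $B_1,B_2,B_3$ contain $B_0$, are pairwise independent over $B_0$, and are each pure and analysable over $B_0$. We may assume that the given $B_1,B_2$ are finite over $B_0$. With $I=I(B_1,B_2)$, the system $(I;B_1I,B_2I,Ie)$ is a triad and $\ind eMI$, by (M) and (P).

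Any triad can be {\em doubled over $B_3$} as follows. Let $B_1'B_2'$ be an independent copy of $B_1B_2$ over $B_3$. Put $X=B_1B_1'$, $Y=B_2B_2'$ and $I=I(X,Y)$. Each $B_i'$ is independent from $B_1B_2B_3$ over $B_0$. So, over $B_0$, each of $B_2,B_3$ is independent from $X$, and each of $B_1,B_3$ is independent from $Y$. By (P) and (M), $(I;XI,YI,B_3I)$ is a triad, and $\ind{B_i}{B_0}I$ for $i=1,2,3$. Doubling over $B_1$ or $B_2$ is defined symmetrically.

Starting from our triad, double over the three sets in rotation, $\omega$ times. Call the stages $B_i^k$, and from now on let $B_i$ denote their unions. For distinct $i,j\in\{1,2,3\}$ we have $\ind{B_i^k}{B_0^k}{B_j}$. So the unions form a triad, each $B_i$ is countable over $B_0$, and $\ind eM{B_0}$.

Let $u\subseteq B_3$ be finite. Choose a stage $k$ at which we double over the third set, so large that $u\subseteq B_3^k$ and $U(u/B_1^kB_2^k)=U(u/B_1B_2)$. The copy $B_1'B_2'$ used at that stage gives the same rank. So
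$$\Cb(\stp(u/B_1B_2))\subseteq\acl(B_1^kB_2^k)\cap\acl(B_1'B_2')\subseteq\acl(B_3).$$
For $\{i,j,l\}=\{1,2,3\}$ put $E_i=\acl(B_i)\cap\acl(B_jB_l)$. By symmetry we have shown that $\ind{B_i}{E_i}{B_jB_l}$ for each $i$. Applying this for $i=1$ and then for $i=2$, the inclusion $E_3\subseteq\acl(B_1B_2)$ yields $E_3\subseteq\acl(E_1B_2)$ and then $E_3\subseteq\acl(E_1E_2)$. Thus $E_1,E_2,E_3$ are pairwise independent over $B_0$, each is algebraic over the other two, and $e\in E_3$. Each is the algebraic closure of $B_0$ and a countable tuple.

\medskip\noindent{\bf Step 2: a group configuration.} Work over $B_0$. Let $E_1'E_2'$ be an independent copy of $E_1E_2$ over $E_3$. Put $X=E_1E_1'$, $Y=E_2E_2'$ and $W=I(X,Y)$. Since $W\subseteq\acl(XE_3)\cap\cl(X)$ and $E_3$ is independent from $\cl(X)$, we get $W\subseteq\acl(X)$. Likewise $W\subseteq\acl(Y)$. From $E_1'\subseteq\acl(E_1Y)$ and $\ind XWY$ we get $E_1'\subseteq\acl(E_1W)$, and the three symmetric inclusions hold too. So on each of the lines
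$$\{E_1,E_2,E_3\},\quad\{E_1',E_2',E_3\},\quad\{E_1,E_1',W\},\quad\{E_2,E_2',W\}$$
every point is algebraic over the other two.

Each of $E_2,E_2',E_3$ is independent from $X$, and each of $E_1,E_1',E_3$ is independent from $Y$. Each of $E_1',E_2'$ is independent from $E_1E_2E_3$. So is $W$, because $W\subseteq\acl(E_1E_1')$ and $W$ is independent from $E_1$. The same holds with primed and unprimed sets exchanged. Hence any three non-collinear points are independent.

Take an $\aleph_1$-saturated $M^*\supseteq B_0$ independent from the configuration, so $\ind eM{M^*}$. By Fact~\ref{groupfacts}(2) there are a connected group $H$, type-definable over $M^*$, and a generic $g\in H$ with $g\in\acl(M^*E_3)$ and $e\in\acl(M^*g)$. The element $g$ is pure and analysable over $M^*$, and every element of $H$ is a product of two generics. So $H$ is abelian by Lemma~\ref{coset}.

\medskip\noindent{\bf Step 3: descent to $M$.} Let $H$ act on global types of pairs by translating the second coordinate. Let $S$ be the stabilizer of the non-forking extension of $\tp(e,g/M^*)$. Choose $M^*$-definable abelian groups $S^+\le H^+$, containing $S$ and $H$ respectively and having the same connected components. Put $G=H^+/S^+$.

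If $t$ is generic in $S^0$ over $M^*eg$, then $e\in\acl(M^*g)\cap\acl(M^*,g+t)$. The elements $g$ and $g+t$ are independent over $M^*$ and the coset $g+S^+$. So $e$ is algebraic over $M^*$ and this coset.

Let $h$ be generic in $H$ over $M^*eg$. The coset $h+S^+$ is definable over $M^*$ from $\Cb(\stp(e,g+h/M^*h))$, hence from a Morley sequence $(e_j,g_j+h)_{j\in\omega}$ in this type. The sequence $(g_j+h)_j$ is independent from $h$ over $M^*$, and each $e_j$ satisfies $\theta$. So the generic type of $G^0$ is internal to $\theta$. Every element of $G^0$ is a sum of two generics, and $G/G^0$ is bounded. By compactness, $G$ is covered by the image of some $\theta(\C)^n$ under a definable function, whose parameters can be taken in $M^*$.

Thus one formula, true of $e$ and some $m\in M^*$, says the following. The set $G_m$ is an abelian group, covered by the image of $\theta^n$ under a given $m$-definable function; a given formula $\chi(z,w,m)$ has at most $k$ solutions $z$ for each $w$; and $\chi(e,w,m)$ holds for some $w\in G_m$. Since $\ind eM{M^*}$, it is also true of $e$ and some $m'\in M$. The group $G_{m'}$ is as required.
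\ep

\subsection{The second main theorem}

For $N\succeq M$, let $\Gamma(N/M)$ be the set of elements of $N$ that are generic over $M$ in some $p$-analysable $M$-definable abelian group.

\begin{Theorem}\label{mainB}
Suppose $T$ has NOTOP, $M$ is any model, and $p\in S(M)$ is regular, non-trivial and locally modular. Let $b$ realize $p$, let $N\supseteq Mb$ be dominated by $b$ over $M$, and put $\Gamma=\Gamma(N/M)$.
\begin{enumerate}
\item If $x\in N$ lies in a $p$-analysable $M$-definable set, then $\tp(x/M\Gamma)$ is isolated.
\item If every element of $N$ lies in such a set and $p$ has depth zero, then $N$ is constructible and minimal over $M\Gamma_0$ for some countable $\Gamma_0\subseteq\Gamma$.
\end{enumerate}
\end{Theorem}

\bp (1) Every element of $N\setminus M$ has a type of weight one over $M$ that is non-orthogonal to $p$. In particular $N$ is pure over $M$.

Suppose $g\in N$ lies in an analysable $M$-definable abelian group. By Lemma~\ref{coset}, it is generic in a coset, defined over $M$, of a connected subgroup $S$. Let $S^+$ be an $M$-definable subgroup with connected component $S$. The coset $g+S^+$ has a point $m\in M$, and $g-m\in\Gamma$. So every such $g$ lies in $\dcl(M\Gamma)$.

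Choose a group for each element of $\Gamma$, and view $\Gamma$ as a point of their product. Let $\Gamma'$ realize the non-forking extension of $\tp(\Gamma/M)$ to $N$, and put $h=\Gamma-\Gamma'$. Every finite subtuple of $\Gamma$ is generic in a coset of a connected group. So $h$ is independent over $M$ from $\Gamma$, and also from $\Gamma'$. As $\ind h{M\Gamma}N$, we get $\ind hMN$. Thus $(M,M\Gamma',Mh)$ is an analysable splitting of $x$.

We may assume $x\notin M$. Choose an analysable minimal splitting $\bar B$ of $x$ with $\ind{B_1B_2}{Mx}{\Gamma'h}$. Let $e$ be a finite tuple interalgebraic with $\Cb(\stp(x/B_1B_2))$. By Lemma~\ref{core}, $e\in\acl(Mx)$. So $e\in N$, $e$ lies in an analysable $M$-definable set, and $\bar B$ is a splitting of $e$. By Proposition~\ref{findgroup} and the second paragraph, $e\in\acl(M\Gamma)$.

Lemma~\ref{amalgam} gives a splitting $\bar C$ of $x$ with $B_1\Gamma'\subseteq C_1$ and $B_2h\subseteq C_2$. It is again minimal, and $\ind x{B_1B_2}{C_1C_2}$. Therefore
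$$M\Gamma\subseteq\dcl(C_1C_2)\qquad\hbox{and}\qquad\ind x{M\Gamma}{C_1C_2}.$$
By the Open Mapping Theorem and Fact~\ref{LU}, it remains to show that $x$ is $V$-dominated by $\bar C$.

Let $\bar A$ be a splitting given by Lemma~\ref{split}. Then $x$ forks with $A_1A_2$ over $M$, since otherwise the extension $(A_0,A_1x,A_2)$ would contradict $V$-domination. By minimality, $x$ forks with $C_1C_2$ over $M$, hence with $C_2$ over $C_1$. Let $\bar D$ extend $\bar C$. As $\ind{D_1}{C_1}{C_2}$ and $x$ has weight one over $C_1$, we get $\ind xM{D_1}$. Similarly $\ind xM{D_2}$. So $\bar D$ is a splitting, and minimality gives $\ind x{C_1C_2}{D_1D_2}$.

(2) Choose countable $M_0\preceq M$ and $N_0\preceq N$ such that $M_0b\subseteq N_0$, $\ind{N_0}{M_0}M$, and each element of $N_0$ lies in an analysable $M_0$-definable set. Then $\dom{N_0}{M_0}b$. Put $\Gamma_0=\Gamma(N_0/M_0)\subseteq\Gamma$. By (1), $N_0$ is atomic, hence constructible, over $M_0\Gamma_0$. The construction remains one over $M\Gamma_0$. Let $P\preceq N$ be constructible over $N_0M$. Then $P$ is constructible over $M\Gamma_0$, and $P=N$ by Lemma~\ref{minimal}.

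Finally, suppose $M\Gamma_0\subseteq P'\preceq N$. Then $P'$ contains a copy of $N$ over $M$, so it contains some $b'\notin M$. By weight one, $\dom NM{b'}$. So $P'=N$ by Lemma~\ref{minimal}.
\ep

Types of finite $U$-rank are analysable, so we obtain the following.

\begin{Corollary}\label{finiterank}
Suppose $T$ is classifiable and every type has finite $U$-rank. Let $M$ be any model and let $(M,b,N)$ be a leaf with $\tp(b/M)$ non-trivial and locally modular. Then there are $M$-definable abelian groups $G_n$ and elements $g_n\in G_n(N)$, each generic over $M$, such that $N$ is constructible and minimal over $M\cup\{g_n:n\in\omega\}$.
\end{Corollary}

\section{When the rank is infinite}\label{infinite}

\subsection{Generics of groups do not suffice}

\begin{Theorem}\label{counter}
There is a classifiable theory with a non-trivial modular strongly minimal set $X$ and the following property. For every $M$ and every $b\in X\setminus M$ there is a leaf $(M,b,N)$ such that:
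\begin{enumerate}
\item $N$ is not atomic over any set $C$ with $M\subseteq C\subseteq\acl(Mb)$;
\item every element of $N$, real or imaginary, that is generic over $M$ in an $M$-definable group lies in $\acl(Mb)$.
\end{enumerate}
\end{Theorem}

The rest of this subsection is the proof. There are three basic sorts $X,Y,Z$, and the axioms are as follows.
\begin{itemize}
\item $X,Y,Z$ are infinite vector spaces over $\mathbb F_2$, and $\partial:Z\to Y$ is a linear surjection, with kernel $K$.
\item There are maps $e:X\to Y$ and $f:X^2\to Z$. The families $(e(u))_{u\in X}$ and $(f(u,v))_{(u,v)\in X^2}$ are linearly independent, and
$$\partial f(u,v)=e(u)+e(v)+e(u+v).$$
\item There are linear maps $\chi_n:Z\to\mathbb F_2$ for $n\in\omega$, given by predicates. They vanish on the image of $f$, and their restrictions to $K$ are linearly independent.
\end{itemize}
For a model, let $Y$ have basis $X$, and let $Z$ be the direct sum of a space with basis $X^2$, a copy of $Y$, and a space with coordinates $\chi_n$. The idea is that $x_1+x_2+f(u_1,u_2)$ defines a product on $\bigcup_u\partial^{-1}(e(u))$ which ensures PMOP but cannot be made associative.

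For a subspace $X'\subseteq X$, let $E(X')$ and $F(X')$ be the spans of $e(X')$ and $f(X'\times X')$. Put $E=E(X)$ and $F=F(X)$. A substructure $(X',Y',Z')$ is {\em closed} if $Y'\cap E=E(X')$ and $Z'\cap F=F(X')$. Elementary substructures are closed, and so is the substructure generated by $\emptyset$.

\begin{Lemma}
Isomorphisms between closed substructures of models are elementary, and the theory is complete and classifiable.
\end{Lemma}

\bp A closed substructure stays closed under each of the following steps.
\begin{enumerate}
\item[(i)] Adjoin $u\in X\setminus X'$, together with the new values of $e$ and $f$. These are linearly independent over $Y'$ and $Z'$.
\item[(ii)] Adjoin $y\in Y\setminus(Y'+E)$.
\item[(iii)] Adjoin $z\in Z\setminus(Z'+F)$ with $\partial z\in Y'$.
\end{enumerate}
The isomorphism type of the extension is unique in (i) and (ii). In (iii) it is determined by $\partial z$ and the $\chi_n(z)$. Any element is reached in finitely many steps.

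In a saturated model, each step can be performed over a small closed substructure, with any prescribed data. Indeed, $E$ and $K\cap F$ contain arbitrarily large finite sets whose pairwise differences have arbitrarily large support; for the latter, use $f(u,0)+f(0,0)\in K$. By compactness, $Y\not\subseteq Y'+E$ and $K\cap\bigcap_n\ker\chi_n\not\subseteq Z'+F$. Also, the values of $\partial$ and the $\chi_n$ can be prescribed freely. Back-and-forth now gives the first assertion and completeness. Counting the steps shows that there are at most $|M|+2^{\aleph_0}$ types over $M$, so the theory is superstable.

Every proper elementary extension of $M$ contains an element as in (i), or as in (ii), or an element of $K$ as in (iii). The type of such an element has an invariant global extension. So every regular type is non-orthogonal to $\emptyset$, which implies NDOP.

Let $(M_0,M_1,M_2)$ be an independent triple of models, and let $P$ be the substructure generated by $M_1M_2$. Suppose $y_i\in Y(M_i)$ and $y_1+y_2\in E$. By finite satisfiability, $y_0+y_2\in E$ for some $y_0\in Y(M_0)$. Then $y_0+y_i\in E(X(M_i))$ for $i=1,2$. The same argument works for $Z$, so $P$ is closed. Also $\partial$ is onto in $P$, as $e(u_1+u_2)=\partial f(u_1,u_2)+e(u_1)+e(u_2)$. So $P$ is an elementary submodel contained in $\dcl(M_1M_2)$, and PMOP holds.
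\ep

By step (i), $X$ is strongly minimal, and algebraic closure on $X$ is linear span.

Fix $M$ and $b\in X\setminus M$, and choose $x$ with $\partial x=e(b)$. Let $\sigma:Y(M)+E\to X/X(M)$ be the linear map that vanishes on $Y(M)$ and sends $e(u)$ to the class of $u$. Then $\sigma\partial$ vanishes on $Z(M)+F$ but not at $x$, so $x\notin Z(M)+F$. Adjoin $b$ and then $x$ to $M$, by steps (i) and (iii). In the resulting closed substructure $N$ the map $\partial$ is onto, so $N$ is a model, and $N\subseteq\dcl(Mx)$.

The same description applies over every model $M'\supseteq M$ with $b\notin M'$. So $\ind xM{M'}$ for all such $M'$, and $\dom NMb$. The types over $Mb$ containing $\partial z=e(b)$ form a Cantor space, with coordinates $\chi_n$. So $\tp(x/Mb)$ is not isolated, and (1) follows from the Open Mapping Theorem.

\medskip\noindent{\bf Claim 1.} Every $y\in N\setminus\acl(Mb)$ is interalgebraic with $x$ over $M$.

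\medskip
\bp By domination $y$ forks with $b$ over $M$, so $b\in\acl(My)$. Choose a model $P\supseteq My$ with $\ind x{My}P$. Since $y\in\dcl(Mx)\setminus\acl(Mb)$, the type $\tp(x/P)$ forks over $Mb$. By step (iii), this forces $x\in Z(P)+F$. So $x=w+s$ uniquely, where $w\in Z(P)$ and $s$ is a sum of terms $f(u,v)$ with $(u,v)\notin X(P)^2$. These pairs are algebraic over $Px$, so the decomposition is unchanged in non-forking extensions. Hence $w\in\Cb(x/P)\subseteq\acl(My)\subseteq N$. Then $s\in F\cap Z(N)=F(X(N))$. As $X(N)\subseteq P$, we get $s=0$, so $x=w\in\acl(My)$.
\ep

\noindent{\bf Claim 2.} $x$ is not interalgebraic over $M$ with a generic of an $M$-definable group $G$.

\medskip
\bp Suppose it is. After enlarging $M$ independently and translating, we may assume that the generic lies in $G^0$. Take independent generics $g_1,g_2,g_3$ of $G^0$, and put $g_{12}=g_1g_2$, $g_{23}=g_2g_3$ and $g_{123}=g_1g_2g_3$. For each of the six indices $i$, let $x_i$ realize $\tp(x/M)$ and be interalgebraic with $g_i$ over $M$. Say $\partial x_i=e(b_i)$. Consider the four lines
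$$\{1,2,12\},\quad\{2,3,23\},\quad\{12,3,123\},\quad\{1,23,123\}.$$
For a line $L=\{i,j,k\}$ put $X_L=X(M)+\langle b_i,b_j\rangle$. The substructure generated by $Mb_ib_jx_ix_j$ is a model, so it contains $x_k$. Thus $b_k\in X_L$ and $x_k\in Z(M)+\langle x_i,x_j\rangle+F(X_L)$. By pairwise independence, $b_k\equiv b_i+b_j$ modulo $X(M)$. Applying $\sigma\partial$, we find that
$$c_L:=x_i+x_j+x_k\in Z(M)+F(X_L).$$
Each index lies on two lines, so $\sum_Lc_L=0$. The four planes $X_L/X(M)$ are distinct. So a term $f(u,v)$ with $u,v$ linearly independent over $X(M)$ can occur in at most one $c_L$, and therefore it occurs in none.

Let $\lambda$ be the linear functional on $Y(M)+E$ that vanishes on $Y(M)$ and has $\lambda(e(u))=1$ exactly when $u\in b_1+X(M)$. If $u,v$ are linearly dependent over $X(M)$, then an even number of $u,v,u+v$ lie in this coset, so $\lambda\partial f(u,v)=0$. Hence $\lambda\partial c_L=0$ for every $L$. But for $L=\{1,2,12\}$ we have $\lambda\partial c_L=\lambda(e(b_1)+e(b_2)+e(b_{12}))=1$.
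\ep

The two claims give (2), and Theorem~\ref{counter} is proved.

\subsection{Principal homogeneous spaces}

In the example, the type of $x$ over $Mb$ defines a principal homogeneous space for $K\cap\bigcap_n\ker\chi_n$, a group which is not definable. The next theorem shows that isolation always fails in this way.

\begin{Theorem}\label{torsors}
Suppose $T$ has NOTOP and $M$ is $\aleph_1$-saturated. Suppose $\tp(b/M)$ is either orthogonal to all trivial regular types or depth-zero like, and let $\dom yMb$. Then there are $y_1,\dots,y_n\in\acl(Mby)$ with $y_n=y$ such that, for each $i$, one of the following holds:
\begin{enumerate}
\item $\tp(y_i/Mby_{<i})$ is isolated;
\item the realizations of $\stp(y_i/Mby_{<i})$ form a principal homogeneous space for a connected abelian group that is type-definable but not definable.
\end{enumerate}
\end{Theorem}

\bp We induct on $U(y/Mb)$, for all $b$ at once. Put $A=\acl(Mb)$ and assume $y\notin A$. It suffices to find $y_1\in\acl(Ay)\setminus A$ satisfying (1) or (2), since the hypotheses pass from $b$ to $by_1$.

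Among the regular types non-orthogonal to $\tp(y/A)$, choose $r$ with $\alpha=\alpha(r)$ least. We may assume that $r$ has rank $\alpha$, and that $r\in S(M)$ if $r\not\perp M$. Lemma~\ref{least}(2) gives $y_1\in\acl(Ay)\setminus A$ such that $q=\tp(y_1/A)$ is internal to conjugates of $r$. A regular type non-orthogonal to $q$ is non-orthogonal to an extension of one of these conjugates. By the minimality of $\alpha$, this is the non-forking extension.

If $r\perp M$, it follows that $q\perp M$. This is impossible in the depth-zero like case, by Lemma~\ref{minimal}. In the other case, (1) holds by Proposition~\ref{orthisol}. So assume $r\in S(M)$, and take $\phi\in r$ of rank $\alpha$. Then $q$ is internal to $\phi$, and every regular type non-orthogonal to $q$ is non-orthogonal to $r$.

We claim that $\ind{y_1}A{\phi(\C)}$. Otherwise the canonical base of $\stp(y_1/A\cup\phi(\C))$ gives $z\in\acl(Ay_1)\setminus A$ that is algebraic over $A$ and a tuple $\bar c$ from $\phi(\C)$. We can find $\bar c$ in a model $N$ with $Ay\subseteq N\lhd_Mb$. Then $R^\infty(c_i/A)<\alpha$ for each $i$. So a regular type $s$ non-orthogonal to $\tp(z/A)$ has $\alpha(s)<\alpha$, contradicting the choice of $r$.

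By Fact~\ref{groupfacts}(3), an $A$-type-definable group $G$ acts faithfully and transitively on $Q=q(\C)$. The $G^0$-orbits are the classes of a bounded $A$-type-definable equivalence relation, so $G^0$ is transitive too. Translation preserves $U$-rank, so $G$ fixes the global non-forking extension $\hat q$ of $q$. Thus $q$ is the generic type of the homogeneous space $Q$.

\medskip\noindent{\bf Case 1.} $r$ is not locally modular. By Fact~\ref{groupfacts}(1), extend the action to a transitive action of an $A$-definable group $G^+$, with connected component $G^0$, on a definable set. The compact group $G^+/G^0$ permutes the $G^0$-orbits transitively, so there are finitely many or uncountably many of them.

Choose a countable algebraically closed $A_0\subseteq A$ over which this action is defined and $q$ is based. The $G^+$-translates of $\hat q$ form a bounded $A_0$-invariant set, so none of them forks over $A_0$. Every orbit carries a translate, and every regular type non-orthogonal to a translate is non-orthogonal to $r$. By Proposition~\ref{count}, there are only countably many translates. So there are finitely many orbits, and $Q$ is definable. Hence $q$ is isolated, and (1) holds by the Open Mapping Theorem.

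\medskip\noindent{\bf Case 2.} $r$ is locally modular. We use the notions of Section~\ref{groups} with $p=r$. Every strong type containing $\phi$ is either hereditarily orthogonal to $r$, or regular and non-orthogonal to $r$. So $Q$ is analysable over $A$. So is $G$, since some finite tuple from $Q$ has trivial stabilizer. Also, realizations of $q$ are pure over $A$.

Let $g$ be generic in $G^0$ over $Ay_1$, and put $A'=\acl(Ag)\cap\cl(A)$. By Lemmas~\ref{pure}(1) and~\ref{coset}, $\tp(g/A')$ is the generic type of a coset $Hg$, with $H$ connected and abelian. The pair $(y_1,gy_1)$ realizes $q^{(2)}$, and by purity it is independent from $A'$ over $A$. If $g'$ is an independent copy of $g$ over $A'y_1$, then $(gy_1,g'y_1)$ realizes $q^{(2)}|A'$ and $g'g^{-1}\in H$. So any two independent realizations of $q|A'$ lie in one $H$-orbit. By purity, all elements of $Q$ realize $q|A'$. Hence $H$ is transitive on $Q$. Being abelian and faithful, it acts regularly. If $H$ is definable, then so is $Q$, and (1) holds. Otherwise (2) holds.
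\ep

\begin{Corollary}\label{connected}
Suppose $T$ has NOTOP, and $G/G^0$ is finite for every definable abelian group $G$. Then DI holds for every stationary type that is orthogonal to all trivial regular types or is depth-zero like. In particular, for every leaf $(M,b,N)$, the model $N$ is constructible and minimal over $Mb$.
\end{Corollary}

\bp By Fact~\ref{groupfacts}(1), every connected type-definable abelian group is definable. So alternative (2) of Theorem~\ref{torsors} never occurs. Apply Lemma~\ref{DI}.
\ep

\appendix
\section{Appendix}

\subsection{Domination, isolation and regular types}

A type over $A$ is {\em $\ell$-isolated} if, for each formula $\delta$, its $\delta$-part is implied by one of its formulas. The terms {\em $\ell$-atomic} and {\em $\ell$-constructible} are defined accordingly, and $\ell$-constructible sets are $\ell$-atomic. The following can be found in \cite[Chapter 1]{Pi} and in the Appendix of \cite{BHHL}.

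\begin{Fact}\label{basic}
\begin{enumerate}
\item If $\dom AC{BD}$ and $\dom BCD$, then $\dom{AB}CD$. If $C\subseteq C'$ and $\ind{AB}C{C'}$, then $\dom ACB$ if and only if $\dom A{C'}B$.
\item There is an $\ell$-constructible model over any set $A$, countable if $A$ is. If $M\subseteq A$ and $B$ is $\ell$-atomic over $A$, then $\dom BMA$.
\item Suppose $M\subseteq A$ and $\ind AMB$. If $\tp(c/A)$ is isolated, or $\ell$-isolated, then it implies $\tp(c/AB)$, which has the same property. A construction over $A$ is a construction over $AB$.
\item (Open Mapping Theorem) If $A\subseteq\dcl(B)$, $\ind cAB$ and $\tp(c/B)$ is isolated, then $\tp(c/A)$ is isolated.
\item If $q$ is a strong type over $A\supseteq C$, $q\perp C$ and $\ind ACB$, then $q\perp BC$.
\end{enumerate}
\end{Fact}

For $M\preceq N$, we write $M\na N$ if every formula over $M$ with a solution in $N\setminus M$ has, for each finite $F\subseteq M$, a solution in $M\setminus\acl(F)$. Every countable set lies in a countable $M\na\C$. The next results come from \cite{SB}; see also \cite[8.3.2, 8.3.6]{Pi} and \cite[Lemma 5.18 and Appendix]{BHHL}.

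\begin{Fact}\label{nafacts}
\begin{enumerate}
\item If $M\preceq N$ and $M\ne N$, then $N$ realizes a regular type over $M$.
\item If $M\na N$ and $M\subseteq A\subseteq N$, then there is $P\na N$ with $A\subseteq P\lhd_MA$.
\item Suppose $M\preceq P\preceq N$ and $M\na N$. If $N$ realizes a regular type over $P$ that is non-orthogonal to $M$, then there is $c\in N\setminus P$ with $\ind cMP$.
\item Suppose $M\na\C$ and $M\subseteq A$. If $\theta$ has least $R^\infty$-rank among the consistent formulas over $A$ that imply a given formula, then $\dom cMA$ for every solution $c$ of $\theta$.
\end{enumerate}
\end{Fact}

The following lemma is also standard.

\begin{Lemma}\label{least}
Let $r$ be regular.
\begin{enumerate}
\item A stationary type of rank $\alpha(r)$ that is non-orthogonal to $r$ is regular. If $M$ is $\aleph_1$-saturated and $r\not\perp M$, then there is such a type over $M$.
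\item If $\stp(a/A)\not\perp r$, then there is $y\in\acl(Aa)$ with $\stp(y/A)\not\perp r$ and $y\in\dcl(D\bar c)$, where $\ind DAa$ and the $c_i$ realize $\acl(A)$-conjugates of $r$ based on $D$.
\end{enumerate}
\end{Lemma}

\bp (1) Work over a large a-model $M'$. Let $a$ realize the type, and let $c\in M'[a]$ realize $r|M'$. If $a$ had weight greater than one, some $d\in M'[a]\setminus M'$ would be independent from $c$. Then $\stp(a/M'd)$ would be non-orthogonal to $r$ and of smaller rank. So the type has weight one. Its forking extensions are orthogonal to $r$, hence to it. For the second assertion, we may take $r\in S(M)$. Move a countable base for the type into $M$, over a countable base for $r$.

(2) Choose $D_0\supseteq A$ with $\ind{D_0}Aa$, on which $r$ is based, and $c$ realizing $r|D_0$ and forking with $a$ over $D_0$. The canonical base of $\stp(cD_0/Aa)$ forks with $c$ over $D_0$, and it is definable from a Morley sequence in this type. Let $y$ be a sufficiently large finite part of it.
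\ep

\subsection{Groups}

The following are in \cite{Pi}: see Section~1.6 for (1), where superstability is used to choose $G^+$ of least rank, Section~5.4 for (2), and 7.4.8 for (3).

\begin{Fact}\label{groupfacts}
\begin{enumerate}
\item An $A$-type-definable group $G$ lies in an $A$-definable group $G^+$ with the same connected component. One can take $G^+$ abelian if $G$ is, and inside any given $A$-definable supergroup. One can also arrange that a given $A$-definable transitive action of $G$ on a type-definable set extends to a transitive action of $G^+$ on a definable set.
\item (Group configuration) Let $M$ be $\aleph_1$-saturated. Place six countable tuples at the intersection points of four lines in general position. Suppose that, over $M$, any three non-collinear tuples are independent, and each of three collinear tuples is algebraic over the other two. Then each tuple is interalgebraic over $M$ with a generic of an inverse limit of connected $M$-type-definable groups.
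\item (Binding group) Let $A=\acl(A)$, and let $q\in S(A)$ be internal to a formula $\phi$ over $A$. Then the group of permutations of $q(\C)$ induced by automorphisms over $A\cup\phi(\C)$ is $A$-type-definable, with a definable action. It is transitive if the realizations of $q$ are independent from $\phi(\C)$ over $A$.
\end{enumerate}
\end{Fact}

\subsection{$p$-closure and analysability}

We keep the notation of Section~\ref{groups}. The map $\cl$ is a closure operator containing $\acl$, and if $y\in\cl(AB)$ and $\ind yAB$, then $y\in\cl(A)$. A $p$-simple type over a closed set is $p$-semiregular or algebraic, so its forking extensions have smaller $p$-weight. Local modularity of $p$ means that, for $a,e$ that are $p$-simple over $A$,
$$w_p(a/A)+w_p(e/A)=w_p(ae/A)+w_p(\cl(Aa)\cap\cl(Ae)/A).$$
For all of this see \cite[Sections 7.1 and 7.2]{Pi}. Closed sets are not small, and independence over them is understood by finite character.

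\begin{Lemma}\label{pure}
\begin{enumerate}
\item $\Cb(X/\cl(A))\subseteq\acl(AX)\cap\cl(A)$. So $X$ is pure over $\acl(AX)\cap\cl(A)$.
\item Property {\rm (P)} holds.
\end{enumerate}
\end{Lemma}

\bp (1) Automorphisms fixing $AX$ pointwise preserve $\cl(A)$ and $\tp(X/\cl(A))$.

(2) Let $X$ be pure over $A$, with $\ind XAB$, and let $y\in\cl(AB)$. Then $e=\Cb(\stp(By/AX))$ is definable from a Morley sequence $(B_jy_j)_j$. So $e\subseteq\cl(AB^*)$, where $B^*=\bigcup_jB_j$ is independent from $X$ over $A$. Hence $e\subseteq\cl(A)\cap\acl(AX)=\acl(A)$.
\ep

The next result is a relative form of Wagner's theorem \cite{Wa} that one-basedness is preserved under analysis, and the proof follows his.

\begin{Proposition}\label{based}
If $a$ is analysable over $A$, then $\Cb(a/\cl(D))\subseteq\cl(Aa)$ for every $D\supseteq A$. Consequently, property {\rm (M)} holds.
\end{Proposition}

\bp Call $a$ {\em linear} over $A$ if the stated inclusion holds for all $D\supseteq A$. There are three steps.

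First, suppose $\stp(a/A)$ is $p$-simple. Let $e$ be a finite tuple interalgebraic with $\Cb(a/\cl(D))$. It is algebraic over realizations of $\stp(a/A)$, so it is $p$-simple over $A$. Put $J=\cl(Aa)\cap\cl(Ae)$. Modularity gives $w_p(a/J)=w_p(a/Ae)=w_p(a/\cl(D))$. As $J$ is closed, $\ind aJ{\cl(D)}$. So $e\in J$, and $a$ is linear over $A$.

Second, linearity passes to algebraic closure and to non-forking restrictions. Suppose $a$ is linear over $A$ and $a'\in\acl(Aa)$. Given $D$, put $e'=\Cb(a'/\cl(D))$. We may assume $\ind a{Aa'}{De'}$. Then $e'\subseteq\acl(A\cup\Cb(a/\cl(D)))\subseteq\cl(Aa)$, so $e'\subseteq\cl(Aa')$. Next suppose $a$ is linear over $B\supseteq A$ and $\ind aAB$. Put $e=\Cb(a/\cl(D))$. We may assume $\ind BA{aDe}$. As $a$ is pure over $De$, (P) gives $e=\Cb(a/\cl(DB))\subseteq\cl(Ba)$. So $e\subseteq\cl(Aa)$.

Third, suppose $a$ is linear over $A$ and $\stp(b/Aa)$ is $p$-simple. We show that $ab$ is linear over $A$. Given $D$, choose finite tuples interalgebraic with the following canonical bases:
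$$e_0=\Cb(a/\cl(D)),\qquad e=\Cb(b/\cl(Da)),\qquad d=\Cb(ae/\cl(D)).$$
Then $e_0\in\cl(Aa)$, $e\in\cl(Aab)$, and $e$ is $p$-simple over $Aa$. The tuple $d$ is algebraic over a Morley sequence $(a^ie^i)_i$ in $\stp(ae/De_0d)$, and $(a^i)_i$ is independent from $d$ over $Ae_0$. So $d$ is $p$-simple over $Ae_0$. By the first step,
$$j:=\Cb(d/\cl(Aae))\subseteq\cl(Ae_0d)\cap\cl(Aae)\subseteq\cl(D)\cap\cl(Aab).$$
From $\ind{ae}jd$ and $\ind{ae}d{\cl(D)}$ we get $\ind{ae}j{\cl(D)}$. Since $\ind be{\cl(Da)}$, it follows that $\ind{abe}j{\cl(D)}$. Thus $\Cb(ab/\cl(D))\subseteq\cl(Aab)$.

The three steps prove the first assertion. For (M), combine it with Lemma~\ref{pure}(1) to get $\Cb(X/\cl(Y))\subseteq I(X,Y)\subseteq\cl(Y)$. This gives the independence. Since $\acl(XY)\cap\cl(I(X,Y))=I(X,Y)$, Lemma~\ref{pure}(1) also gives the purity.
\ep

\end{document}
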